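# A short proof of the Kim–Oh–Oh cyclic sieving theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Oh and Oh proved a (bi)cyclic sieving phenomenon on the dominant maximal weights of any affine Kac–Moody algebra. We prove their theorem, with the same actions and polynomials, by one short computation for all types, ranks and levels. Summed over the level, each side of the sieving identity is a finite product. The two products agree by the identity $\prod_{\omega^d=1}(1-\omega x)=1-x^d$, applied to each orbit of nodes.

## 1. Previous work and what is new

Theorem 1 below is the main result of Kim, Oh and Oh [KOO]. Its sieving statement combines Theorems 4.3, 4.9, 4.14 and 5.3 of the arXiv version. In type $A_n^{(1)}$ they deduce it from the multiset theorem of Reiner, Stanton and White [RSW]. In the other types they encode weights as words and build auxiliary cyclic actions that generalize one of Sagan [S]. They then follow their statistic along the auxiliary orbits, and compare the auxiliary fixed points with the original ones. This occupies their Sections 3–5 and needs separate arguments for $D_n^{(1)}$ with $n$ odd and with $n$ even. I know of no other proof of the full theorem.

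A related result is known in the untwisted simply laced types. There the modular $S$-matrix conjugates the action of diagram automorphisms on level $\ell$ weights to the diagonal action of the centre; see Kojima and Tachikawa [KT, Proposition 3.14]. Taking traces gives a sieving statement. That route needs the theory of the $S$-matrix, and the permutations used in [KOO] are in general not diagram automorphisms.

**What is new is the proof.** It reduces the sieving statement to a property $(*)$ of the nodes, which does not involve the level and can be read off the data defining the theorem. It uses no words, auxiliary actions or earlier sieving theorems. Type $A$ and the bicyclic case are covered by the same computation as the other types.

The tools are classical. Product (1) below appears in [KOO], and product (2) is the usual fixed-point count of Pólya theory. Comparing them is a weighted, generating-function form of the symmetric power arguments in [RSW] and [BER], whose results we do not use.

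Section 3 proves the sieving statement and is self-contained. Section 4 gives the identification with dominant maximal weights, starting as [KOO] do from a proposition in Kac's book. Section 5 derives the counting formulas.

## 2. The theorem

Let $\mathfrak g$ be an affine Kac–Moody algebra with nodes $I=\{0,\dots,n\}$, simple roots $\alpha_i$, simple coroots $h_i$, fundamental weights $\Lambda_i$ and null root $\delta$. Write $a_i$ for the level of $\Lambda_i$ (usually denoted $a_i^\vee$), so that $a_0=1$. The dominant integral weights $\sum m_i\Lambda_i$ of level $\ell$, taken modulo $\delta$, form the set
$$X_\ell=\Big\{m\in\mathbb Z_{\ge0}^{I}:\ \sum_i a_im_i=\ell\Big\}.$$
For $\Lambda\in X_\ell$, let $\max^+(\Lambda)$ be the set of dominant weights $\lambda$ of the irreducible module $V(\Lambda)$ for which $\lambda+\delta$ is not a weight.

Kim, Oh and Oh attach to $\mathfrak g$ a group $G=(\mathbb Z/N)^r$ acting on $I$, and a *label* $s_i\in\mathbb Z_{\ge0}^r$ for each node. Except in type $D_n^{(1)}$ with $n$ even, we have $r=1$, and $1\in G$ acts by the permutation $\sigma$ in the following table.

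| type | $N$ | $a_0,\dots,a_n$ | $s_0,\dots,s_n$ | $\sigma$ |
|---|---|---|---|---|
| $A_n^{(1)}$ | $n+1$ | $1,\dots,1$ | $0,1,\dots,n$ | $(0,1,\dots,n)$ |
| $B_n^{(1)}$ | $2$ | $1,1,2,\dots,2,1$ | $0,\dots,0,1$ | $(0,n)$ |
| $D_{n+1}^{(2)}$ | $2$ | $1,2,\dots,2,1$ | $0,\dots,0,1$ | $(0,n)$ |
| $C_n^{(1)}$ | $2$ | $1,\dots,1$ | $0,1,0,1,\dots$ | $(0,1)(2,3)\cdots$ |
| $A_{2n-1}^{(2)}$ | $2$ | $1,1,2,\dots,2$ | $0,1,0,1,\dots$ | $(0,1)(2,3)\cdots$ |
| $D_n^{(1)}$, $n$ odd | $4$ | $1,1,2,\dots,2,1,1$ | $0,2,\dots,0,2,1,3$ | $(0,n,1,n-1)(2,3)(4,5)\cdots(n-3,n-2)$ |
| $E_6^{(1)}$ | $3$ | $1,1,2,2,3,2,1$ | $0,1,0,2,0,1,2$ | $(0,1,6)(2,3,5)$ |
| $E_7^{(1)}$ | $2$ | $1,2,2,3,4,3,2,1$ | $0,0,1,0,0,1,0,1$ | $(0,7)(1,6)(3,5)$ |

In the rows $C_n^{(1)}$ and $A_{2n-1}^{(2)}$, the node $n$ is fixed when $n$ is even. In the row $D_n^{(1)}$, the arXiv version of [KOO] prints $(2,3)(3,4)\cdots$; their description of the fixed points shows that $(2,3)(4,5)\cdots$ is meant. In types $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $A_{2n}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$ we have $N=1$, and all labels are $0$.

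In type $D_n^{(1)}$ with $n$ even we have $N=r=2$ and $(a_i)=(1,1,2,\dots,2,1,1)$. The generators $(1,0)$ and $(0,1)$ of $G$ act respectively by
$$\sigma_1=(0,n)(1,n-1),\qquad \sigma_2=(0,1)(2,3)\cdots(n-4,n-3)\,(n-1,n).$$
The labels are $s_i=(0,\ i\bmod 2)$ for $i\le n-2$, $s_{n-1}=(1,1)$ and $s_n=(1,0)$.

In every type $G$ preserves the $a_i$, so it acts on $X_\ell$ by $(gm)_i=m_{g(i)}$. Write $X_\ell^g$ for the set of points fixed by $g$, and put
$$\operatorname{ev}(m)=\sum_i m_is_i,\qquad F_\ell(q)=\sum_{m\in X_\ell}q^{\operatorname{ev}(m)}.$$
When $r=2$, we read $q^{e}$ as $q_1^{e_1}q_2^{e_2}$, and $\zeta^g$ below as the pair $(\zeta^{g_1},\zeta^{g_2})$.

Finally, for an integral weight $\lambda$ put $\bar\lambda=(\langle h_i,\lambda\rangle)_{i=1}^n\in\bar P:=\mathbb Z^n$. Let $\bar Q$ be the subgroup generated by $\bar\alpha_0,\dots,\bar\alpha_n$. Since $s_0=0$, we may also regard $\operatorname{ev}$ as a linear map on $\bar P$.

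**Theorem 1** (Kim–Oh–Oh).

**(a)** *For every $\ell\ge0$, every $g\in G$ and every primitive $N$th root of unity $\zeta$,*
$$F_\ell(\zeta^g)=|X_\ell^g|.$$
*That is, $(X_\ell,G,F_\ell)$ exhibits the cyclic sieving phenomenon if $r=1$, and the bicyclic sieving phenomenon if $r=2$.*

**(b)** *The map $\operatorname{ev}$ induces an isomorphism $\bar P/\bar Q\cong G$. For $\ell\ge1$ and $\Lambda\in X_\ell$, the map $\lambda\mapsto(\langle h_i,\lambda\rangle)_{i\in I}$ is a bijection*
$$\max{}^+(\Lambda)\longrightarrow\{m\in X_\ell:\ \operatorname{ev}(m)\equiv\operatorname{ev}(\Lambda)\pmod N\}.$$
*These bijections identify $X_\ell$ with the disjoint union of the sets $\max^+((\ell-1)\Lambda_0+\Lambda_i)$, where $i$ runs over the $G$-orbit of the node $0$.*

## 3. Proof of the sieving statement (a)

**Step 1: both sides are products.** Let $\chi_i$ be the character $g\mapsto\zeta^{g\cdot s_i}$ of $G$. Expanding geometric series gives
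$$\sum_{\ell\ge0}F_\ell(\zeta^g)\,t^\ell=\prod_{i\in I}\frac1{1-\chi_i(g)\,t^{a_i}}.\tag{1}$$
A vector $m$ is fixed by $g$ exactly when it is constant on each cycle $c$ of $g$ on $I$, counting cycles of length one. Writing $a(c)=\sum_{i\in c}a_i$, we get
$$\sum_{\ell\ge0}|X_\ell^g|\,t^\ell=\prod_{c}\frac1{1-t^{a(c)}}.\tag{2}$$

**Step 2: the labels on an orbit.** In type $E_7^{(1)}$, exchange the labels $s_2$ and $s_6$ for the duration of this section. Since $a_2=a_6$, this does not change the product (1). Now the following holds in every type.

> $(*)$ If $O\subseteq I$ is a $G$-orbit with stabilizer $H$, then the $\chi_i$ with $i\in O$ are the characters of $G/H$, each occurring once.

For $r=1$, this says that each $k$-cycle of $\sigma$ carries the labels $0,\frac Nk,\dots,(k-1)\frac Nk$ in some order. In the table, every fixed node has label $0$, and every transposition has labels $0$ and $N/2$. The longer cycles have labels $0,1,\dots,n$ in type $A$; labels $0,3,2,1$ in type $D$; and labels $0,1,2$ and $0,2,1$ in type $E_6$.

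For $r=2$, the free orbit $\{0,1,n-1,n\}$ carries all four labels. Each orbit $\{2j,2j+1\}$ with $2\le 2j\le n-4$ has stabilizer $\langle(1,0)\rangle$ and labels $(0,0),(0,1)$. The fixed node $n-2$ has label $(0,0)$. This proves $(*)$.

**Step 3: the products agree on each orbit.** Let $O\cong G/H$ be an orbit, let $a$ be the common value of the $a_i$ on $O$, and let $d$ be the order of $g$ in $G/H$. Then $g$ has $|O|/d$ cycles on $O$, each of length $d$.

Each of the $d$ characters of the cyclic group $\langle g+H\rangle$ extends to $G/H$ in $|O|/d$ ways. So by $(*)$, the numbers $\chi_i(g)$ with $i\in O$ run $|O|/d$ times through the $d$th roots of unity. Therefore
$$\prod_{i\in O}\big(1-\chi_i(g)\,t^{a}\big)=\big(1-t^{ad}\big)^{|O|/d}=\prod_{c\subseteq O}\big(1-t^{a(c)}\big).$$
Multiplying over all orbits shows that (1) equals (2). Comparing coefficients of $t^\ell$ gives (a). ∎

**Remark.** The proof is unchanged if the powers $t^a$ are replaced by independent variables $t_a$. So the sieving also holds on each subset of $X_\ell$ obtained by prescribing the sums $\sum_{i:\,a_i=a}m_i$ for all $a$.

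## 4. Proof of the identification (b)

We use Kac's description of maximal weights [K, Proposition 12.6], written in coordinates.

> If $\Lambda$ is dominant integral of level $\ell\ge1$, then $\lambda\mapsto\bar\lambda$ is a bijection from $\max^+(\Lambda)$ onto the set of $x\in\bar\Lambda+\bar Q$ with all $x_i\ge0$ and $\sum_{i=1}^na_ix_i\le\ell$.

The omitted coordinate is $\langle h_0,\lambda\rangle=\ell-\sum_{i=1}^na_ix_i$. So the map in (b) is a bijection onto $\{m\in X_\ell:\bar m\in\bar\Lambda+\bar Q\}$.

The nodes in the orbit of $0$ have $a_i=1$, and their labels run once through $G$. In particular $\operatorname{ev}:\bar P\to G$ is onto. All of (b) therefore follows once we show that its kernel is $\bar Q$. This is the standard description of the weight lattice modulo the root lattice, and we include the check.

In type $A_{2n}^{(2)}$ we have $\langle h_{j+1},\alpha_j\rangle=-1$, and $\langle h_i,\alpha_j\rangle=0$ for $i>j+1$. So $\bar\alpha_0,\dots,\bar\alpha_{n-1}$ is a basis of $\mathbb Z^n$, and $\bar Q=\bar P$ as required.

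In every other type $\alpha_0$ has coefficient $1$ in $\delta$. Since $\bar\delta=0$, the group $\bar Q$ is the root lattice of the finite diagram on the nodes $1,\dots,n$. Its index in $\bar P$ is the Cartan determinant. This is $n+1,2,2,4,3,2$ for $A_n,B_n,C_n,D_n,E_6,E_7$ and $1$ otherwise, so it always equals $|G|$. It therefore suffices to check, when $N>1$, that
$$\sum_{i=1}^n\langle h_i,\alpha_j\rangle\,s_i\equiv0\pmod N\qquad(1\le j\le n).\tag{3}$$

For $B_n^{(1)}$ and $D_{n+1}^{(2)}$ the finite diagram is $B_n$, and the sum is $\langle h_n,\alpha_j\rangle\in\{0,\pm2\}$.

For $C_n^{(1)}$ and $A_{2n-1}^{(2)}$ the finite diagram is $C_n$. The sum is $2s_j-s_{j-1}-s_{j+1}$ for $j<n$, and $2s_n-2s_{n-1}$ for $j=n$. Both are even.

In the simply laced types, (3) says that twice each label is congruent to the sum of the adjacent labels. This is visible on the labelled finite diagrams:

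- $A_n$: the path $1,2,\dots,n$, modulo $n+1$.
- $D_n$, $n$ odd: the path $2,0,2,\dots,0,2$, with leaves $1$ and $3$ on its last node, modulo $4$.
- $D_n$, $n$ even: the path $(0,1),(0,0),\dots,(0,1),(0,0)$, with leaves $(1,1)$ and $(1,0)$ on its last node, modulo $2$.
- $E_6$: the path $1,2,0,1,2$, with a leaf $0$ on its third node, modulo $3$.
- $E_7$: the path $0,0,0,1,0,1$, with a leaf $1$ on its third node, modulo $2$.

In types $E_6$ and $E_7$ the path consists of the nodes $1,3,4,\dots,n$, and the leaf is the node $2$. ∎

## 5. The number of dominant maximal weights

**Corollary 2.** *Let $\ell\ge1$, $\Lambda\in X_\ell$ and $e=\operatorname{ev}(\Lambda)$. Then $|\max^+(\Lambda)|$ is the coefficient of $t^\ell$ in*
$$\frac1{|G|}\sum_{g\in G}\zeta^{-g\cdot e}\prod_{c\text{ a cycle of }g}\frac1{1-t^{a(c)}}.$$

*Proof.* By (b) and orthogonality of characters,
$$|\max{}^+(\Lambda)|=\frac1{|G|}\sum_{g\in G}\zeta^{-g\cdot e}F_\ell(\zeta^g).$$
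Now apply (a) and (2). ∎

This one formula covers the enumeration carried out type by type in [KOO]. For example, in type $E_6^{(1)}$ the series is
$$\frac13\left(\frac1{(1-t)^3(1-t^2)^3(1-t^3)}+\frac{\varepsilon}{(1-t^3)^2(1-t^6)}\right),$$
where $\varepsilon=2$ if $3\mid e$, and $\varepsilon=-1$ otherwise.

In type $A_{N-1}^{(1)}$, the product for an element of order $d$ is $(1-t^d)^{-N/d}$. Its coefficient of $t^\ell$ is $\frac N{N+\ell}\binom{(N+\ell)/d}{\ell/d}$ if $d\mid\ell$, and $0$ otherwise. The sum of $\zeta^{-ge}$ over the elements $g$ of order $d$ is the Ramanujan sum $c_d(e)=\sum_{k\mid\gcd(d,e)}k\,\mu(d/k)$. Hence
$$|\max{}^+(\Lambda)|=\frac1{N+\ell}\sum_{d\mid\gcd(N,\ell)}c_d(e)\binom{(N+\ell)/d}{\ell/d}.$$
Expanding $c_d(e)$ gives the formula of [KOO, Theorem 4.6]. For $e=0$ we have $c_d(0)=\varphi(d)$, which gives the formula conjectured by Jayne and Misra [JM] and proved by Tsuchioka and Watanabe [TW].
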